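\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\eg}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{f}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Finite type via orders of vanishing]{Finite type of generalized pseudo-product structures via orders of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

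\begin{document}
\begin{abstract}
We give a short self-contained proof of the theorem of Doubrov and Zelenko that a non-degenerate generalized pseudo-product structure has a finite-dimensional Tanaka prolongation and a natural absolute parallelism. On a filtered manifold of dimension $n$ and depth $\mu$, the order of vanishing of an infinitesimal symmetry drops by at most $\mu-1$ along a leaf of either foliation, and chains of $n$ leaves reach an open set. Hence a symmetry is determined by its $n(\mu-1)$-jet, and the prolongation vanishes from degree $n\mu(\mu-1)$ on. The finiteness criteria of Tanaka and Spencer are not used. The parallelism is obtained by normalizing coordinate charts. The same count of orders also proves their finiteness theorem for distributions in terms of abnormal extremals.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Pseudo-product structures on filtered manifolds}
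Let $M$ be a connected smooth manifold of dimension $n$, \emph{filtered} in the sense of N.~Tanaka~\cite{tan} and T.~Morimoto~\cite{mori}. Thus we are given subbundles
\[
0=T^0\subset T^{-1}\subset\dots\subset T^{-\mu}=TM,\qquad [T^{-i},T^{-j}]\subset T^{-i-j},
\]
where $T^{-i}=TM$ for $i>\mu$ and a subbundle also stands for its local sections. The bracket of vector fields makes $\m_p=\bigoplus_i T_p^{-i}/T_p^{-i+1}$ a negatively graded Lie algebra.

\begin{df}\label{df:gpp}
A \emph{generalized pseudo-product structure} on $M$ is a pair of completely integrable distributions $E,F$, meeting each $T^{-i}$ in subbundles, whose associated graded subalgebras $\eg_p,\fg_p\subset\m_p$ intersect trivially and together generate $\m_p$ for all $p$. The triple $(\m_p;\eg_p,\fg_p)$ is its \emph{symbol}. The structure is \emph{non-degenerate} if no non-zero element of $\eg_p$ commutes with $\fg_p$, and no non-zero element of $\fg_p$ commutes with $\eg_p$.
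\end{df}

This notion is due to B.~Doubrov and I.~Zelenko~\cite[Definitions 2.2 and 2.3]{DZ}. We have written into the definition two properties that are taken for granted and used there: the constancy of ranks and the generation of $\m_p$. The second one makes $E+F$ bracket-generating. Tanaka's pseudo-product structures are the case $E+F=T^{-1}$. By a \emph{symmetry} we mean a vector field $X$ such that $\ad X$ preserves $E$, $F$ and every $T^{-i}$.

Near each point there is an \emph{adapted frame} $Z_1,\dots,Z_n$. It has weights $w_a\in\{1,\dots,\mu\}$ and two disjoint sets of indices $I_E,I_F$ such that
\[
T^{-i}=\langle Z_a: w_a\le i\rangle,\qquad E=\langle Z_a:a\in I_E\rangle,\qquad F=\langle Z_a:a\in I_F\rangle.
\]
To get one, complete graded bases of $\eg_p$ and $\fg_p$ to a graded basis of $\m_p$ and lift it. We use the same $w_a$, $I_E$, $I_F$ at all points.

\subsection{Generalized Tanaka prolongation}
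The \emph{prolongation} $\g=\g(\m;\eg,\fg)$ of a symbol~\cite{DZ} is the largest graded Lie algebra with the following properties, in which $\g^0=\bigoplus_{k\ge0}\g_k$:
\begin{enumerate}
\item[(T1)] the negative part of $\g$ is $\m$;
\item[(T2)] no non-zero element of $\g^0$ commutes with $\m$;
\item[(T3)] $[\g^0,\eg]\subset\eg+\g^0$ and $[\g^0,\fg]\subset\fg+\g^0$.
\end{enumerate}
By (T2) each $\g_k$ is finite-dimensional. The component $\g_0$ consists of the derivations of $\m$ that preserve the grading, $\eg$ and $\fg$. We write $\g(p)$ for the prolongation of the symbol at~$p$.

\subsection{The finiteness theorem}
The next result extends a theorem of Tanaka~\cite{tan}, who treated constant symbols with $E+F=T^{-1}$.

\begin{thm}[{\cite[Theorems 2.11 and 3.1]{DZ}}]\label{thm:main}
Let $(E,F)$ be a non-degenerate generalized pseudo-product structure on $M$.
\begin{enumerate}
\item The algebra $\g(p)$ is finite-dimensional for every $p\in M$.
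\item Suppose that the dimensions of the spaces $\g_k(p)$ do not depend on $p$, and let $k_0\ge0$ be such that they vanish for $k>k_0$. Then there are bundles
\[
M\leftarrow P_0\leftarrow\dots\leftarrow P_{k_0}=P,\qquad \dim P_k=\sum_{i\le k}\dim\g_i(p),
\]
and an absolute parallelism on $P$, naturally associated with the structure. The symmetry algebra has dimension at most $\dim\g(p)$.
\end{enumerate}
\end{thm}

As in the work of J.~Hong and J.-M.~Hwang~\cite{HH} on varying symbols, a bundle is a surjective submersion, and naturality refers to a normalization fixed once in some finite-dimensional vector spaces. Local triviality is addressed in Remark~\ref{rem:trivial}.

The proof in~\cite{DZ}, the only one we know of, has four stages.
\begin{enumerate}
\item Tanaka's finiteness criterion is extended, after I.~Naruki, to algebras not generated in degree $-1$. This replaces $\g$ by the centralizer of $[\m,\m]$.
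\item A double induction embeds the non-negative part of this centralizer in the classical prolongation of a linear Lie algebra.
\item Spencer's rank one criterion is applied to that algebra.
\item The parallelism is obtained on an open subset of $M$ from Rosenlicht's theorem and a modification of the prolongation procedure of~\cite[Sections 3--5]{HH}.
\end{enumerate}

Our purpose is to prove the theorem without any of these stages. A symmetry $X$ descends to the local space of leaves of $E$, so the order of vanishing of $X$ modulo $E$ is constant on each leaf. By non-degeneracy, $X$ is recovered from $X$ modulo $E$ by at most $\mu-1$ differentiations. The same holds for $F$. Following $n$ leaves in turn, we find in Section~\ref{s:order} that $X$ is determined by its $n(\mu-1)$-jet. Applied to the flat model, this gives part~(1) with an explicit bound. In Section~\ref{s:par} we prove part~(2) by putting coordinate charts in normal form. Section~\ref{s:abn} gives a direct proof of the application to abnormal extremals, \cite[Theorem~4.4]{DZ}. Apart from calculus on manifolds and Lie groups, these proofs use only the Chow--Rashevskii theorem: on a connected manifold, any two points are joined by finitely many trajectories of vector fields from a bracket-generating family.

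The methods have well-known sources. Carrying jets along chains of leaves is the Segre set method of CR geometry, due to Baouendi, Ebenfelt and Rothschild~\cite{BER}; see also Zaitsev~\cite{Z}. Gaussier and Merker~\cite{GM,Mer} applied it to analytic pairs of foliations, and theirs is the work closest to Section~\ref{s:order}. Their hypotheses need not hold here (see Section~\ref{s:disc}), and Lemma~\ref{lem:recover} takes their place. Section~\ref{s:par} combines normalization in the manner of Chern and Moser~\cite{CM} with the canonical form on the space of formal charts~\cite{GK}.

\section{Symmetries are determined by a finite jet}\label{s:order}
\subsection{Orders of vanishing}
For a section $X$ of a vector bundle, let $\ord_pX\in\{0,1,\dots,\infty\}$ be its ordinary order of vanishing at $p$. A bundle map does not lower the order. An injective one preserves it, since it has a left inverse. The bracket with a vector field lowers the order by at most one.

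\begin{lem}\label{lem:chain}
Let $D_1,D_2$ be distributions with bracket-generating sum on a connected $n$-dimensional manifold, and let $\ell\ge0$. Suppose that a vector field $X$ satisfies $\ord_qX\ge\ord_pX-\ell$ whenever $p$ and $q$ lie on one trajectory of a local section of $D_1$ or of $D_2$. If $\ord_pX>n\ell$ at some point $p$, then $X=0$.
\end{lem}
\begin{proof}
Following Krener~\cite{Kre}, we construct non-empty submanifolds $N_k$ of dimension $k$, starting from $N_0=\{p\}$. If $k<n$, some local section of $D_1$ or $D_2$ is not tangent to $N_k$, for otherwise all their brackets would be tangent to it. The flow of this section sweeps a small piece of $N_k$ into a submanifold $N_{k+1}$.

By induction $\ord X>(n-k)\ell$ at all points of $N_k$. So $X$ vanishes on the open set $N_n$ and has infinite order there. Infinite order passes along trajectories, and by the Chow--Rashevskii theorem it reaches every point.
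\end{proof}

\begin{lem}\label{lem:leaf}
If $E$ is completely integrable and $[X,E]\subset E$, then the order of the section $X\bmod E$ of $TM/E$ is constant on each leaf of $E$.
\end{lem}
\begin{proof}
In local coordinates $(t,y)$ with $E=\langle\partial_t\rangle$ we have $X=\alpha(t,y)\partial_t+\beta(y)\partial_y$.
\end{proof}

\subsection{Recovering a symmetry from its transverse part}
Until the end of Section~\ref{s:par}, $(E,F)$ is a non-degenerate generalized pseudo-product structure.

\begin{lem}\label{lem:recover}
Every symmetry $X$ satisfies $\ord_qX\ge\ord_q(X\bmod E)-(\mu-1)$ at every point~$q$. The same is true with $F$ in place of $E$.
\end{lem}
\begin{proof}
Take an adapted frame near $q$. Let $\pr_j$ be the projection onto $H_j=\langle Z_a:w_a=j\rangle$ along the other frame fields. Put $X_j=\pr_jX$ and $r=\ord_q(X\bmod E)$. We show by descending induction on $j$ that
\begin{equation}\label{eq:ind}
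\ord_qX_j\ge r-(\mu-j).
\end{equation}
If $w_a=i$, then $[Z_a,X]\in T^{-i}$ and $[Z_a,X_l]\in T^{-i-l}$. Therefore
\begin{equation}\label{eq:key}
\pr_{i+j}[Z_a,X_j]=-\sum_{l>j}\pr_{i+j}[Z_a,X_l].
\end{equation}
By the induction hypothesis, the right side has order at least $r-(\mu-j)$; for $j=\mu$ it is zero. The left side involves no derivatives of $X_j$, as it is the bracket of $Z_a$ and $X_j$ in the symbol. Also $X_j\bmod E$ has order at least $r$, because $\pr_j$ preserves $E$.

Now consider the bundle map that sends $v\in H_j$ to $v\bmod E$ together with the symbol brackets of $v$ with all the $Z_a$. An element of its kernel lies in $\eg$ and is central in $\m$, so it is zero by non-degeneracy. The map is thus injective, and \eqref{eq:ind} follows.
\end{proof}

\begin{thm}\label{thm:jet}
A symmetry whose $n(\mu-1)$-jet vanishes at one point is identically zero.
\end{thm}
\begin{proof}
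If $p$ and $q$ lie on one leaf of $E$, then Lemmas~\ref{lem:recover} and~\ref{lem:leaf} give
\[
\ord_qX+(\mu-1)\ge\ord_q(X\bmod E)=\ord_p(X\bmod E)\ge\ord_pX.
\]
The same holds for $F$. Apply Lemma~\ref{lem:chain} with $\ell=\mu-1$.
\end{proof}

\subsection{The flat model and the prolongation}
Regard a symbol algebra $\m$ as a Lie group via the Baker--Campbell--Hausdorff formula. Let $L_y$ and $R_y$ be the left- and right-invariant fields with value $y$ at $0$. Left translations of $\m_{-1}+\dots+\m_{-i}$, $\eg$ and $\fg$ define the \emph{flat model}, a structure with constant symbol $(\m;\eg,\fg)$.

In a graded basis, give the coordinate $x^a$ and the form $dx^a$ degree $w_a$, and give $\partial_a=\partial/\partial x^a$ degree $-w_a$. Let $\sg_k$ be the space of polynomial symmetries of the flat model that are homogeneous of degree $k$. The next lemma is standard in Tanaka theory; we check it in the present generality.

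\begin{lem}\label{lem:model}
$\dim\g_k=\dim\sg_k$ for all $k$.
\end{lem}
\begin{proof}
For $u\in\g_k$ write $e^{-\ad x}u=\xi(x)+\zeta(x)$ with $\xi(x)\in\m$ and $\zeta(x)\in\g^0$. The exponential series is finite, since $\ad x$ lowers degrees. Let $X_u$ be the field with components $\xi$ in the left-invariant frame. It is homogeneous of degree $k$. Since $L_y(\xi+\zeta)=-[y,\xi+\zeta]$, the field $[L_y,X_u]$ has components
\[
L_y\xi+[y,\xi]=[\zeta,y]_-,
\]
where the subscript denotes the negative part. By the grading and (T3), $X_u$ is a symmetry. If $X_u=0$, then $u$ and all its iterated brackets with $\m$ lie in $\g^0$, and (T2) forces $u=0$. So $\g_k$ embeds in $\sg_k$.

For the opposite inequality we verify (T1)--(T3) for $\sg=\bigoplus\sg_k$, which contains $\m$ via $y\mapsto-R_y$. Let $X\in\sg_k$ vanish at $0$; this is automatic for $k\ge0$. Then
\begin{equation}\label{eq:RL}
[X,R_y](0)=[X,L_y](0).
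\end{equation}
If $X$ commutes with all $R_y$, it is left-invariant and hence zero. This gives (T2). If $k<0$ and $y\in\m_{-i}$, the vector \eqref{eq:RL} lies in $\m_{k-i}$ by homogeneity and in $\m_{-1}+\dots+\m_{-i}$ because $X$ is a symmetry. So it is zero. Ascending induction on $k$ gives $[X,R_y]=0$, and then $X=0$. Thus an element of negative degree is determined by its value at $0$, which is (T1). Finally, \eqref{eq:RL} lies in $\eg$ for $y\in\eg$ and in $\fg$ for $y\in\fg$, which is (T3).
\end{proof}

\begin{cor}\label{cor:finite}
$\g_k(p)=0$ for $k\ge n\mu(\mu-1)$. In particular, Theorem~\ref{thm:main}(1) holds.
\end{cor}
\begin{proof}
A monomial in a coefficient of $X\in\sg_k$ has weighted degree greater than $k$, hence ordinary degree greater than $k/\mu\ge n(\mu-1)$. Apply Theorem~\ref{thm:jet} to the flat model.
\end{proof}

\section{Normal charts define an absolute parallelism}\label{s:par}
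\subsection{Admissible charts}
Let $V=\R^n$ have coordinates $x^a$ of degrees $w_a$, and let $V_E,V_F$ be the coordinate subspaces given by $I_E,I_F$. We write $O(k)$ for a tensor field near $0$ whose Taylor series has only terms of degree at least $k$. Let $h_\ve(x)=(\ve^{w_a}x^a)$. By Taylor's formula, for $T_0$ homogeneous of degree $k$, we have $T=T_0+O(k+1)$ if and only if $\ve^{-k}h_\ve^*T\to T_0$ smoothly on compact sets as $\ve\to0$.

An adapted frame near $p$ induces a graded isomorphism $b\colon V\to\m_p$ that takes $V_E,V_F$ onto $\eg_p,\fg_p$. All such $b$ form a principal bundle $B_0\to M$, whose group $G$ consists of the graded automorphisms of $V$ preserving $V_E$ and $V_F$. Pulling the bracket back by $b$ gives an equivariant map
\[
c\colon B_0\to\Hom(\wedge^2V,V).
\]
So each $b$ makes $V$ a flat model. We denote its symmetry spaces by $\sg_k(b)$ and its left-invariant frame by $L_a$. Note that $L_a-\partial_a$ involves only the $\partial_e$ with $w_e>w_a$.

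\begin{df}
A germ of a diffeomorphism $\vp\colon(V,0)\to(M,p)$ is an \emph{admissible chart over $b$} if $d\vp_0$ takes $V_E,V_F$ onto $E_p,F_p$ and, for an adapted frame $Z$ inducing $b$,
\[
\vp^*Z_a=L_a+O(1-w_a),\qquad a=1,\dots,n.
\]
\end{df}
The choice of $Z$ is immaterial. Indeed, any other such frame has the form $\sum_{w_d\le w_a}q_a^dZ_d$, where $q_a^d(p)=\delta_a^d$ for $w_d=w_a$.

For $k\ge1$ let $\Gamma_k$ be the group of germs $\psi(x)=x+O(k)$ whose differential at $0$ preserves $V_E$ and $V_F$. Here $\psi(x)-x$ is read as a vector field. The part $u$ of degree $k$ identifies $\Gamma_k/\Gamma_{k+1}$ with the space $U_k$ of homogeneous fields of degree $k$ whose linear part preserves $V_E$ and $V_F$. This space contains $\sg_k(b)$. For a homogeneous polynomial $f$ we have $f\circ\psi=f+uf+O(\deg f+k+1)$. Hence for a field $Y=Y_0+O(j+1)$ with $Y_0$ homogeneous of degree $j$,
\begin{equation}\label{eq:pull}
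\psi^*Y=Y+[u,Y_0]+O(j+k+1).
\end{equation}

The next lemma is essentially known~\cite{RS,CP}, and we include a proof.

\begin{lem}\label{lem:charts}
Let $Z$ be an adapted frame inducing $b$, and put $\vp_Z(x)=\exp(\sum x^aZ_a)(p)$. The admissible charts over $b$ are exactly the charts $\vp_Z\circ\psi$ with $\psi\in\Gamma_1$.
\end{lem}
\begin{proof}
In the chart $\vp_Z$, let $\theta^a$ be the coframe dual to $Z$, and let $[Z_d,Z_e]=\sum C^a_{de}Z_a$. The Euler field $\eta=\sum x^a\partial_a$ satisfies $\theta^a(\eta)=x^a$, so Cartan's formula gives
\[
\mathcal L_\eta\theta^a=dx^a-\sum_{d,e}C^a_{de}\,x^d\theta^e.
\]
As $\mathcal L_\eta$ multiplies $x^Idx^e$ by $|I|+1$, this is a recursion for the Taylor coefficients of $\theta$. We have $C^a_{de}=0$ for $w_d+w_e<w_a$. By induction $\theta^a=O(w_a)$, and the parts of degree $w_a$ obey the same recursion with $C$ replaced by the structure constants of $c(b)$. The coframe dual to $L$ obeys that recursion too. So it is the limit of $\ve^{-w_a}h_\ve^*\theta^a$, and passing to dual frames shows that $\vp_Z$ is admissible. By \eqref{eq:pull}, so is $\vp_Z\circ\psi$.

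Conversely, let $\vp$ be admissible and $\psi=\vp^{-1}\circ\vp_Z$. Then $h_\ve^{-1}\psi h_\ve(x)$ is the image of $0$ under the time one flow of $\sum x^a\ve^{w_a}h_\ve^*\vp^*Z_a$. As $\ve\to0$, it tends to $\exp(\sum x^aL_a)(0)=x$. Hence $\psi\in\Gamma_1$.
\end{proof}

For $k\ge1$ let $B_k$ be the space of admissible charts modulo $\Gamma_{k+1}$. It is a principal bundle over $B_0$ with the finite-dimensional group $\Gamma_1/\Gamma_{k+1}$, and the charts $\vp_Z$ provide its smooth local sections. Each $B_k\to B_{k-1}$ is an affine bundle modelled on $U_k$.

\subsection{Deviation from the flat model}
Put $S_a=T^{-w_a}\cap E$ for $a\in I_E$, $S_a=T^{-w_a}\cap F$ for $a\in I_F$, and $S_a=T^{-w_a}$ otherwise. A field $X$ is a symmetry exactly when $[X,Z_a]\in S_a$ for all $a$. The distribution $S_a$ is spanned by the $Z_d$ with $d$ in a certain set $I(a)$. Put $N_a=\langle\partial_e:e\notin I(a)\rangle$.

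The span of the $L_d$ with $d\in I(a)$ is complementary to $N_a$. Let $\Pi_a$ be the projection onto $N_a$ along this span. For an admissible chart $\vp$, the distributions $h_\ve^*\vp^*S_a$ converge to the same span, while $N_a$ is invariant under $h_\ve$. So the projection $\Pi_a^\vp$ onto $N_a$ along $\vp^*S_a$ is defined near $0$, and
\begin{equation}\label{eq:proj}
\Pi_a^\vp=\Pi_a+O(1).
\end{equation}
For a homogeneous field $u$ put $\delta u=\bigl(\Pi_a[u,L_a]\bigr)_{a=1}^n$. The equation $\delta u=0$ says that $u$ is a symmetry of the flat model.

This already yields the dimension bound, with no constancy assumption. Pointwise bounds of this kind are due to Kruglikov~\cite{Kru}.

\begin{cor}\label{cor:bound}
For every $p\in M$, the symmetry algebra has dimension at most $\dim\g(p)$.
\end{cor}
\begin{proof}
Write a symmetry in an admissible chart at $p$ as $X=u+O(k+1)$, with $u$ of degree~$k$. The part of degree $k-w_a$ of the identity $\Pi_a^\vp[X,\vp^*Z_a]=0$ reads $(\delta u)_a=0$, so $u\in\sg_k(b)$. Filter the symmetry algebra by the conditions $X=O(k)$, $k\ge-\mu$. The successive quotients embed in the $\sg_k(b)$, and the intersection is zero by Theorem~\ref{thm:jet}. Now use Lemma~\ref{lem:model}.
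\end{proof}

Define the \emph{deviation} of an admissible chart by $\tau_a(\vp)=\Pi_a^\vp L_a$. It equals $\Pi_a^\vp(L_a-\vp^*Z_a)$, so it is $O(1-w_a)$. Let $\tau^k(\vp)$ be the $n$-tuple formed by the parts of degree $k-w_a$ of the $\tau_a(\vp)$.

\begin{lem}\label{lem:change}
If $\psi=x+u+O(k+1)$ lies in $\Gamma_k$, with $u\in U_k$, then
\[
\tau^j(\vp\circ\psi)=\tau^j(\vp)\quad\text{for }j<k,\qquad \tau^k(\vp\circ\psi)=\tau^k(\vp)-\delta u.
\]
\end{lem}
\begin{proof}
The field $L_a-\tau_a(\vp)$ is a section of $\vp^*S_a$. By \eqref{eq:pull}, its pull-back under $\psi$ is
\[
L_a-\tau_a(\vp)+[u,L_a]+O(k+1-w_a).
\]
The projection $\Pi_a^{\vp\circ\psi}$ annihilates this field and fixes $\tau_a(\vp)\in N_a$. By \eqref{eq:proj} we get $\tau_a(\vp\circ\psi)=\tau_a(\vp)-\Pi_a[u,L_a]+O(k+1-w_a)$.
\end{proof}

In particular, $\tau^k$ is a smooth function on $B_k$.

\subsection{Normalization}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
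In view of Corollary~\ref{cor:bound}, it remains to construct the bundles and the parallelism. On all spaces of polynomial vector fields and of their tuples we use the inner product in which monomials are orthonormal.

\smallskip
\emph{Step 1: the bundle $P_0$.} Fix $b_0\in B_0$. Let $\Sigma$ be a small ball centered at $c(b_0)$ in an affine subspace complementary to the tangent space of its $G$-orbit. Let $\rho_k$ be the orthogonal projection onto $\sg_k(b_0)$. We take $\Sigma$ so small that
\begin{enumerate}
\item[(a)] the $G$-orbits are transverse to $\Sigma$ at all its points;
\item[(b)] $\rho_k$ is injective on $\sg_k(b)$ whenever $c(b)\in\Sigma$ and $0\le k\le k_0$.
\end{enumerate}
Condition (b) can be met because $\sg_k(b)$ is the kernel of $\delta$, which depends continuously on $c(b)$.

Put $P_0=c^{-1}(\Sigma)$. By (a), this is a manifold, and it submerses onto an open set $M_\Sigma\subset M$ containing the base point of $b_0$. Its fibers have dimension $\dim\g_0$. The tangent space to the fiber at $b$ contains the Lie algebra of the stabilizer of $c(b)$. That algebra has dimension $\dim\g_0$ by hypothesis, so the two coincide. Viewed as a space of linear vector fields, it is $\sg_0(b)$.

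We construct the rest of the sequence over $M_\Sigma$. To cover all of $M$, take the disjoint union of the results for countably many slices $\Sigma$.

\smallskip
\emph{Step 2: the bundles $P_k$.} For $k\ge1$ define inductively
\[
P_k=\{z\in B_k:\ z\text{ lies over }P_{k-1}\text{ and }\tau^k(z)\perp\delta(U_k)\}.
\]
By Lemma~\ref{lem:change}, the fiber of $P_k\to P_{k-1}$ is a non-empty affine space modelled on $\ker\delta|_{U_k}=\sg_k(b)$. The map $\delta|_{U_k}$ depends smoothly on $b$, and it has constant rank by hypothesis and Lemma~\ref{lem:model}. So $P_k\to P_{k-1}$ is a smooth affine bundle of rank $\dim\g_k$.

For $k>k_0$ this bundle is a diffeomorphism. Hence a point $z$ of $P=P_{k_0}$ determines the whole Taylor series $\vp_z$ of an admissible chart, and every coefficient of $\vp_z$ is smooth in $z$.

\smallskip
\emph{Step 3: the parallelism.} For the velocity $v\in T_zP$ of a curve $z(t)$, define the formal vector field
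\[
\Theta(v)=(d\vp_z)^{-1}\,\frac{d}{dt}\Big|_{t=0}\vp_{z(t)},
\]
and let $\Theta_k(v)$ be its part of degree $k$. We claim that
\[
\omega(v)=\bigl(\Theta(v)(0),\ \rho_0\Theta_0(v),\ \dots,\ \rho_{k_0}\Theta_{k_0}(v)\bigr)
\]
is an isomorphism of $T_zP$ onto the fixed space $V\oplus\sg_0(b_0)\oplus\dots\oplus\sg_{k_0}(b_0)$.

The dimensions agree, so suppose that $\omega(v)=0$. The first component is $(d\vp_z)_0^{-1}$ applied to the projection of $v$ to $M$. Thus $v$ is vertical over $P_{-1}:=M$. Assume that $v$ is vertical over $P_{k-1}$, and take $z(t)$ in the corresponding fiber. If $k\ge1$, then $\vp_{z(t)}=\vp_z\circ\psi_t$ with $\psi_t\in\Gamma_k$. If $k=0$, then $z(t)$ lies over $bA_t$ with $A_t\in G$. The chart $\vp_z\circ A_t$ is admissible over $bA_t$, so $\vp_{z(t)}=\vp_z\circ A_t\circ\psi_t$ with $\psi_t\in\Gamma_1$. In both cases
\[
\Theta(v)=u+O(k+1),
\]
where $u\in\sg_k(b)$ is the image of $v$ in the tangent space to the fiber of $P_k\to P_{k-1}$. By (b), $u=0$, so $v$ is vertical over $P_k$. On reaching $k=k_0$ we get $v=0$.

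\smallskip
\emph{Step 4: naturality.} The only choices were the slices with their centers and the inner products, all made in fixed vector spaces. A local isomorphism $f$ of structures acts on charts by $\vp\mapsto f\circ\vp$. This action preserves $c$, $\tau$ and $\Theta$, hence also the $P_k$ and $\omega$.

Conversely, a local diffeomorphism preserving $\omega$ preserves the kernel of its first component, so it locally covers a map of the bases. That map is an isomorphism of structures, because $(d\vp_z)_0$ takes fixed coordinate subspaces of $V$ onto $T^{-i}$, $E$ and $F$.
\end{proof}

\begin{rem}\label{rem:trivial}
The bundles $P_k\to P_{k-1}$ are locally trivial for $k\ge1$. For a constant symbol one may take $\Sigma=\{c(b_0)\}$, and $P_0$ becomes a principal bundle over $M$. In general, if one passes to an open subset as in~\cite{DZ}, then $P_0$ is locally trivial as well.

Indeed, a semialgebraic family of smooth submanifolds of $\R^N$ is smoothly trivial over each piece of some finite partition of its parameter space into semialgebraic submanifolds~\cite[Theorem~A]{CS}. By (a), this applies to the family $\{A\in G:\gamma\cdot A\in\Sigma\}$, where $\gamma\in\Hom(\wedge^2V,V)$. Locally $P_0$ is the pull-back of this family by the composite of $c$ with a section of $B_0$. The preimages of the pieces are locally closed and finite in number, so the union of their interiors is dense. Thus $P_0$ is locally trivial over a dense open subset of $M_\Sigma$.
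\end{rem}

\section{Application to abnormal extremals}\label{s:abn}
\subsection{Distributions of finite type}
We recall the setting of~\cite[Section 4]{DZ}. Let $D$ be a distribution on $M$, let $D^\perp\subset T^*M$ be its annihilator, and let $\sigma$ be the canonical symplectic form. If $D$ has odd rank, put $W=D^\perp$. If the rank is even, let $W$ be the part of the degeneracy locus of $\sigma|_{D^\perp}$ that is a smooth hypersurface in $D^\perp$. As in~\cite{DZ}, we work where the projection $\pi\colon W\to M$ is a submersion. Put
\[
F=\ker d\pi,\qquad E=\ker\sigma|_W,\qquad \cA=TW\cap\ker\sigma|_{D^\perp}\subset E.
\]
Let $U\subset W$ be a connected open set on which these have constant rank. Then $E$ and $F$ are integrable, and the curves tangent to $\cA$ are abnormal extremals of $D$. Set $E^{-1}=\cA$ if $\cA+[\cA,\cA]=E$ on $U$, and $E^{-1}=E$ otherwise. Let $E^0$ be the kernel of the bundle map
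\[
E^{-1}\to\Hom\bigl(F,TU/(E^{-1}+F)\bigr)
\]
induced by the Lie bracket. Here $E\cap F=0$, since a vertical vector is a covector $\alpha$ on $M$ and $\sigma(\alpha,v)=\pm\alpha(d\pi\,v)$.

\begin{thm}[{cf.~\cite[Theorem 4.4]{DZ}}]\label{thm:abn}
Suppose that $E^0=0$ and $E+F$ is bracket-generating on $U$. Then an infinitesimal symmetry of $D$ on $\pi(U)$ is determined by its $(2\dim U+1)$-jet at any point. In particular, these symmetries form a finite-dimensional algebra.
\end{thm}
\begin{proof}
Let $\kappa\colon E\to\Hom(F,TU/(E+F))$ be induced by the bracket. We first check that $\kappa$ is injective on $E^{-1}$. For $E^{-1}=E$ this is the hypothesis. Otherwise put $J=(d\pi)^{-1}D$, so that $[J,F]\subset J$. A vector lies in $J$ exactly when it is $\sigma$-orthogonal to the fiber of $D^\perp$. That fiber and $TU$ span $TD^\perp$, so $E\cap J=\cA$. Hence $[\cA,F]\subset J$ and $(E+F)\cap J=\cA+F$. This gives $\cA\cap\ker\kappa=E^0=0$.

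Choose a left inverse $\Lambda$ of $\kappa|_{E^{-1}}$, and put $K=\ker(\Lambda\kappa)$. Then $E=E^{-1}\oplus K$. Choose also a complement $C$ of $E$ in $TU$.

Let $X$ be a symmetry of $D$, and let $\hat X$ be its cotangent lift, restricted to $U$. It is tangent to $U$ and preserves $F$, $E$ and $E^{-1}$. The coordinate formula $\hat X=\sum X^i\partial_{q^i}-\sum p_j(\partial_iX^j)\partial_{p_i}$ shows that
\begin{equation}\label{eq:lift}
\ord_{\pi(\lambda)}X-1\le\ord_\lambda\hat X\le\ord_{\pi(\lambda)}X.
\end{equation}
So the order of $\hat X$ drops by at most $1$ along $F$.

Now let $\gamma$ be a non-constant trajectory of a section $Y$ of $E^{-1}$, and suppose that $\ord\hat X\ge r$ at one point of $\gamma$. Write $\hat X=X_1+X_2+X_3$ according to $TU=C\oplus E^{-1}\oplus K$.
\begin{enumerate}
\item By Lemma~\ref{lem:leaf}, $\ord X_1\ge r$ along $\gamma$.
\item For a section $Y'$ of $F$ we have $\kappa(X_2+X_3)Y'=-[X_1,Y']\bmod(E+F)$. Since $X_2=\Lambda\kappa(X_2+X_3)$, we get $\ord X_2\ge r-1$ along $\gamma$.
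\item From $[Y,\hat X]\in E^{-1}$ we get $\pr_K[Y,X_3]=-\pr_K[Y,X_1+X_2]$. In a flow box with $Y=\partial_t$ and $\gamma=\{y=0\}$, this is a linear ordinary differential equation in $t$ for $X_3$. Its right side is bounded by a multiple of $|y|^{r-2}$. If the same holds for $X_3$ at one value of $t$, it holds at all of them. So $\ord X_3\ge r-2$ along $\gamma$.
\end{enumerate}
Thus the order of $\hat X$ drops by at most $2$ along $\gamma$. The distribution $E^{-1}+F$ is bracket-generating, because $E^{-1}$ generates $E$. It remains to apply Lemma~\ref{lem:chain} with $\ell=2$ and to use \eqref{eq:lift}.
\end{proof}

Since $U$ may be shrunk, the theorem also bounds the algebra of germs of symmetries at each point of $\pi(U)$. In the analytic category it bounds the global symmetry algebra of $D$. This is the statement from which the answer to Agrachev's Problem~V~\cite{Agr} is derived in~\cite[Corollaries 4.7 and 4.8]{DZ}.

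\subsection{Discussion}\label{s:disc}
\subsubsection{The role of the filtration}
Theorem~\ref{thm:jet} is not a statement about the two foliations alone. Let $\m$ be the semidirect product of the abelian algebra $\eg=\langle x,x'\rangle$ and the abelian ideal $\R[s,t]/(s^2,t^2)$, on which $x$ and $x'$ act as multiplication by $s$ and $t$. Give $x$, $x'$ and $1$ degree $-1$, and put $\fg=\langle1,s\rangle$. This symbol is non-degenerate. However, $x$ normalizes both $\eg$ and $\fg$. So in the flat model the field $fL_x$ preserves $E$ and $F$ for every first integral $f$ of $F$. The finiteness results of~\cite{GM,Mer} therefore cannot apply to this pair. The filtration excludes these fields through equation~\eqref{eq:key}.

\subsubsection{Hypotheses and bounds}
Non-degeneracy entered only in Lemma~\ref{lem:recover}, and only through the weaker condition that $\eg_p$ and $\fg_p$ meet the center of $\m_p$ trivially. So Theorem~\ref{thm:main} holds under that condition. The bound of Corollary~\ref{cor:bound} is attained by the flat model. The numerical bounds are not optimal. For a scalar second order equation $n=3$ and $\mu=2$, so Corollary~\ref{cor:finite} gives $\g_k=0$ for $k\ge6$, whereas $\g=\mathfrak{sl}(3,\R)$ ends in degree~$2$.

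\end{document}
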